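\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}
\def\a{\alpha}
\def\la{\lambda}
\def\g{\gamma}

\begin{document}

\title[A short proof of periodic approximation]
{A short proof of periodic approximation of Lyapunov exponents for Banach cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded H\"older cocycles of invertible operators on a Banach space
over a homeomorphism with the closing property. Kalinin and Sadovskaya showed
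that the upper and lower Lyapunov exponents of an ergodic measure are
approximated by the growth rates of norms along a single periodic orbit.
We give a short proof of their theorem in its full generality. It uses only the
existence of the exponents, a pigeonhole argument for recurrence, and two
applications of the telescoping inequality for products. No Lyapunov norm and no
refinement of the subadditive ergodic theorem is needed. The same argument
covers non-uniformly hyperbolic base systems.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

For a system with hyperbolic behavior, much of the asymptotic information about
a H\"older cocycle can be read from its periodic orbits. A basic instance is the
periodic approximation of Lyapunov exponents, which for matrices is a key step
in Kalinin's proof of the Liv\v{s}ic theorem \cite{K}. For operators on a Banach
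space there is in general no Oseledets splitting, and the corresponding theorem
of Kalinin and Sadovskaya \cite{KS19} was obtained using several finer tools.
The purpose of this note is to prove it by an elementary argument.

Let $V\ne\{0\}$ be a Banach space. We write $GL(V)$ for the group of its
invertible bounded operators, with the distance
$$
d(S,T)=\|S-T\|+\|S^{-1}-T^{-1}\|.
$$

\begin{definition}
Given a homeomorphism $f$ of a metric space $X$, a map $x\mapsto \A_x$ from $X$
to $GL(V)$ generates the {\em Banach cocycle}
$$
\A_x^0=\Id,\qquad \A_x^n=\A_{f^{n-1}x}\circ\dots\circ\A_{fx}\circ\A_x,\quad n\in\N.
$$
The cocycle is {\em bounded} if the set $\{\A_x: x\in X\}$ is $d$-bounded.
It is {\em H\"older} if, for some $M>0$ and $0<\a\le1$, all sufficiently close
points $x,y$ satisfy
\begin{equation}\label{holder}
d(\A_x,\A_y)\le M\dist(x,y)^\a .
\end{equation}
\end{definition}

\begin{definition}
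For an ergodic $f$-invariant Borel probability measure $\mu$, the {\em upper and
lower Lyapunov exponents} of a bounded H\"older cocycle $\A$ are the
$\mu$-almost everywhere limits
\begin{equation}\label{exponents}
\la(\A,\mu)=\lim_{n\to\infty}\frac1n\log\|\A_x^n\|,\qquad
\chi(\A,\mu)=\lim_{n\to\infty}\frac1n\log\|(\A_x^n)^{-1}\|^{-1}.
\end{equation}
\end{definition}

\begin{definition}\label{closing}
The homeomorphism $f$ has the {\em closing property} with constants
$D,\g,\delta_0>0$ if every $x\in X$ and $k\in\N$ with $\dist(x,f^kx)<\delta_0$
admit a point $p=f^kp$ for which
$$
\dist(f^ix,f^ip)\le D\dist(x,f^kx)\,e^{-\g\min\{i,\,k-i\}},\qquad 0\le i\le k.
$$
\end{definition}

Subshifts of finite type and Anosov diffeomorphisms are the standard examples.
The following statement is \cite[Theorem 1.4]{KS19}.

\begin{theorem}[Kalinin--Sadovskaya]\label{main}
Suppose that a homeomorphism $f$ of a separable metric space $X$ has the closing
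property and preserves an ergodic Borel probability measure $\mu$, and that $\A$
is a bounded H\"older Banach cocycle over $f$. Then for any $\e>0$ and $N\in\N$
there are $k>N$ and a point $p=f^kp$ with
\begin{equation}\label{main eq}
\Big|\,\la(\A,\mu)-\frac1k\log\|\A_p^k\|\,\Big|<\e
\quad\text{and}\quad
\Big|\,\chi(\A,\mu)-\frac1k\log\|(\A_p^k)^{-1}\|^{-1}\Big|<\e .
\end{equation}
\end{theorem}

The norms in \eqref{main eq} cannot be replaced by spectral radii
\cite[Proposition 1.5]{KS19}, although approximation by the exponents of periodic
measures does hold for matrices \cite{K} and, for exceptional exponents, under a
quasi-compactness assumption \cite{BD}. For matrices, Bochi \cite{B} showed that
this approximation fails for merely continuous cocycles. Backes, Lemos, and Rocha
\cite{BLR} recently gave a more direct proof of it for matrix cocycles with
invariant holonomies. Their argument uses the holonomies and the Oseledets
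splitting, neither of which is available in Theorem \ref{main}.

The proof in \cite{KS19} builds on the work of Grabarnik and Guysinsky \cite{GG}
on the maximal growth rate of a cocycle. Its upper estimate comes from an
infinite-dimensional Lyapunov norm, which has to be shown to be tempered. Its
lower estimate uses, in addition, the good times of Karlsson and Margulis
\cite{KM} and a lemma placing a return time shortly after each good time.
A theorem of Gou\"ezel and Karlsson \cite{GK} then provides good times common
to both exponents. The later proof in \cite{KS18} dispenses with \cite{GK} but
keeps the other ingredients.

We use none of them. Theorem \ref{main} will follow from recurrence and
the next proposition, in which the point $p$ need not be periodic.

\begin{proposition}\label{shadow}
Let $\A$ be a bounded H\"older Banach cocycle over a homeomorphism $f$ of a metric
space $X$, and let $\mu$ be an ergodic $f$-invariant Borel probability measure.
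For any $C,\g,\e>0$ there are Borel sets $X_k\subset X$ with $\mu(X_k)\to1$ such that
\eqref{main eq} holds whenever $x\in X_k$ and $p\in X$ satisfy
\begin{equation}\label{close}
\dist(f^ix,f^ip)\le C\,e^{-\g\min\{i,\,k-i\}},\qquad 0\le i\le k.
\end{equation}
\end{proposition}

The idea is to cut the time interval $[0,k]$ into a {\em fixed} number of long
blocks and to discard a few blocks at {\em both} ends. On each remaining block
the two orbits are so close that the crudest estimate compares the two products.
As the number of blocks is fixed, for most $x$ all of them have norms of the size
predicted by \eqref{exponents}, and this suffices to compare the products of the
blocks. A single estimate thus gives the upper and the lower bound.

The telescoping inequality, and the idea of giving up a small final part of
the orbit, are already used in \cite{GG,KS19}. Working with long blocks and
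exponentially small errors is familiar from the method of Goldstein and Schlag
\cite{GS}, although we do not need their avalanche principle. Our recurrence
lemma is a weak form of Khintchine's theorem \cite{Kh}. The new element is the
block decomposition just described, which removes the need to control the
cocycle at all intermediate times.

Proposition \ref{shadow} also recovers the non-uniformly hyperbolic version of
the theorem, \cite[Theorem 1.5]{KS18}.

\begin{corollary}\label{nuh}
Let $f$ be a $C^{1+\text{H\"older}}$ diffeomorphism of a compact manifold, let
$\mu$ be an ergodic invariant probability measure for which $Df$ has no zero
exponents, and let $\A$ be a H\"older Banach cocycle over $f$. Then the conclusion
of Theorem \ref{main} holds, with a hyperbolic periodic point $p$.
\end{corollary}

\begin{remark}
In both results one point $p$ can be chosen for finitely many cocycles at once:
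it suffices to intersect the corresponding sets $X_k$.
\end{remark}

Section \ref{prelim} fixes the constants and records two elementary lemmas.
Proposition \ref{shadow} is proved in Section \ref{blocks}, and Theorem \ref{main}
and Corollary \ref{nuh} are deduced in Section \ref{final}.


\section{Exponents, products, and recurrence}\label{prelim}

Since $\A$ is bounded, after increasing $M$ we may assume that \eqref{holder}
holds for all $x,y\in X$. Also, there is $b>0$ such that
\begin{equation}\label{b}
\|\A_x^n\|\le e^{bn}\quad\text{and}\quad\|(\A_x^n)^{-1}\|\le e^{bn}
\qquad\text{for all }x\in X,\ n\ge0.
\end{equation}

Kingman's theorem \cite{Ki} states that if $f$ is ergodic and integrable functions
$a_n$ satisfy $a_{n+k}\le a_k+a_n\circ f^k$, then $a_n/n$ converges almost
everywhere to a constant. Applied to $\log\|\A_x^n\|$ and
$\log\|(\A_x^n)^{-1}\|$, it shows that the limits \eqref{exponents} exist.
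This is the only ergodic theorem in the proof. We abbreviate the limits to $\la$
and $\chi$. As $\|T\|\,\|T^{-1}\|\ge1$ for $T\in GL(V)$, \eqref{b} gives
$|\la|\le b$ and $|\chi|\le b$.

\begin{lemma}\label{tele}
If operators $S_1,\dots,S_n$ and $T_1,\dots,T_n$ have norms at most $K$, and
$\|S_i-T_i\|\le\delta$ for all $i$, then
$$
\|S_n\cdots S_1-T_n\cdots T_1\|\le nK^{n-1}\delta .
$$
\end{lemma}

\begin{proof}
The difference equals $\sum_{i=1}^n S_n\cdots S_{i+1}(S_i-T_i)\,T_{i-1}\cdots T_1$.
\end{proof}

\begin{lemma}\label{rec}
If $f$ preserves a probability measure $\mu$ and $\mu(U)>0$, then
$$
\limsup_{k\to\infty}\,\mu(U\cap f^{-k}U)>0.
$$
\end{lemma}

\begin{proof}
Fix an integer $q>1/\mu(U)$. For every $k$, invariance of $\mu$ gives
$$
1\ge\mu\Big(\bigcup_{i=1}^q f^{-ik}U\Big)\ge
q\,\mu(U)-\sum_{1\le i<j\le q}\mu\big(U\cap f^{-(j-i)k}U\big).
$$
If the lemma were false, the last sum would tend to $0$ as $k\to\infty$,
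contradicting $q\,\mu(U)>1$.
\end{proof}


\section{Proof of Proposition \ref{shadow}}\label{blocks}

\subsection{Choosing the blocks and the sets $X_k$.}
We fix first $r\in\N$ and then $L\in\N$ so that
\begin{equation}\label{rL}
\a\g r>2b+3\qquad\text{and}\qquad (2+6rb)/L<\e .
\end{equation}
Given $k$, we put
$$
m=\lfloor k/(L+2r)\rfloor\qquad\text{and}\qquad n=Lm .
$$
We will keep the time interval $[rm,\,rm+n)$, which consists of $L$ blocks of
length $m$. For all sufficiently large $k$ we have $m\ge1$ and
\begin{equation}\label{large}
MC^\a m\,e^{(b-\a\g r)m}\le e^{-(b+3)m},\qquad L\,2^L\le e^m,\qquad
2rm\le k-n\le 3rm .
\end{equation}
Here the first inequality comes from the choice of $r$, and the last two from
$0\le k-(L+2r)m<L+2r$. For the finitely many remaining $k$ we set $X_k=\emptyset$.

For $t\in\N$, let $G_t$ be the set of points $z\in X$ such that
$$
\big|\log\|\A_z^t\|-\la t\,\big|<t/L\qquad\text{and}\qquad
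\big|\log\|(\A_z^t)^{-1}\|+\chi t\,\big|<t/L .
$$
These sets are open, and $\mu(G_t)\to1$ by \eqref{exponents}. We define
$$
X_k=f^{-rm}G_n\,\cap\,\bigcap_{j=0}^{L-1}f^{-(r+j)m}G_m .
$$
Since $\mu$ is invariant and $L$ is fixed,
$$
\mu(X\setminus X_k)\le\mu(X\setminus G_n)+L\,\mu(X\setminus G_m)\to0
\quad\text{as }k\to\infty.
$$

\subsection{Approximating $\la$.}\label{upper}
Let $x\in X_k$ and $p$ satisfy \eqref{close}. We denote the blocks along the two
orbits, and their products, by
$$
\begin{aligned}
S_j&=\A^m_{f^{(r+j)m}x},\qquad & S&=S_{L-1}\cdots S_0=\A^n_{f^{rm}x},\\
T_j&=\A^m_{f^{(r+j)m}p}, & T&=T_{L-1}\cdots T_0=\A^n_{f^{rm}p},
\end{aligned}
$$
where $0\le j<L$. The definition of $X_k$ gives
\begin{equation}\label{good}
\|S_j\|\le e^{\la m+m/L}\qquad\text{and}\qquad\big|\log\|S\|-\la n\,\big|<m .
\end{equation}

First we compare the blocks. If $rm\le i<rm+n$, then $\min\{i,k-i\}\ge rm$, so
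\eqref{holder} and \eqref{close} yield
\begin{equation}\label{step}
d(\A_{f^ix},\A_{f^ip})\le MC^\a e^{-\a\g rm}.
\end{equation}
We apply Lemma \ref{tele} to the $m$ factors of a block, with $K=e^b$. Using
\eqref{large} and $\la\ge-b$, we get
\begin{equation}\label{block}
\|S_j-T_j\|\le m\,e^{bm}\cdot MC^\a e^{-\a\g rm}\le e^{-(b+3)m}\le e^{\la m-3m}.
\end{equation}

Next we compare the products of the blocks. By \eqref{good} and \eqref{block},
all $S_j$ and $T_j$ have norms at most $K=2e^{\la m+m/L}$. We apply Lemma \ref{tele}
again, now to $L$ factors. By \eqref{large} and \eqref{good},
$$
\|S-T\|\le L\,\big(2e^{\la m+m/L}\big)^{L-1}e^{\la m-3m}
\le L\,2^{L-1}e^{\la n-2m}\le\tfrac12\,e^{\la n-m}\le\tfrac12\,\|S\| .
$$
Hence $\frac12\|S\|\le\|T\|\le2\|S\|$, and so
\begin{equation}\label{middle}
\big|\log\|T\|-\la n\,\big|\le m+\log2\le2m .
\end{equation}

Finally we restore the two ends. We have
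$\A_p^k=\A^{k-n-rm}_{f^{rm+n}p}\circ T\circ\A_p^{rm}$, and the outer factors have
total length $k-n$. Applying \eqref{b} to them and to their inverses, we see that
$\log\|\A_p^k\|$ and $\log\|T\|$ differ by at most $b(k-n)$. So do $\la k$ and
$\la n$. Therefore \eqref{middle}, \eqref{large}, and \eqref{rL} give
$$
\big|\log\|\A_p^k\|-\la k\,\big|\le 2m+2b(k-n)\le(2+6rb)\,m<\e Lm\le\e k ,
$$
which is the first inequality in \eqref{main eq}.

\subsection{Approximating $\chi$.}
We keep the same $x$ and $p$, and in Section \ref{upper} replace every operator
by its inverse and $\la$ by $-\chi$. Then \eqref{good} still holds by the second
condition in the definition of $G_t$. The estimates \eqref{b} and \eqref{step} are
unchanged by inversion, and $|\chi|\le b$. The factors in each product now come
in the reverse order, which does not affect the use of Lemma \ref{tele}.
The same computation therefore gives
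$\big|\log\|(\A_p^k)^{-1}\|+\chi k\,\big|<\e k$, which is the second inequality
in \eqref{main eq}. \qed


\section{Proofs of Theorem \ref{main} and Corollary \ref{nuh}}\label{final}

\subsection{Proof of Theorem \ref{main}.}
Let $D,\g,\delta_0$ be as in Definition \ref{closing}, and let $X_k$ be the sets
given by Proposition \ref{shadow} for $C=D\delta_0$, $\g$, and $\e$. Being separable,
$X$ is covered by countably many open balls of radius $\delta_0/2$, so one of them,
$U$, has positive measure. Since $\mu(X_k)\to1$, Lemma \ref{rec} provides $k>N$
and a point
$$
x\in X_k\cap U\cap f^{-k}U .
$$
Then $\dist(x,f^kx)<\delta_0$, and the closing property gives a point $p=f^kp$
satisfying \eqref{close}. By Proposition \ref{shadow}, it satisfies \eqref{main eq}. \qed

\subsection{Proof of Corollary \ref{nuh}.}
The cocycle is bounded by compactness. Katok's closing lemma \cite{Ka}, in the
form stated in \cite[Lemma 2.1]{KS18}, provides a set $\mathcal R$ of positive
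measure and constants $\beta,\g>0$ with the following property: if
$x,f^kx\in\mathcal R$ and $\dist(x,f^kx)<\beta$, then \eqref{close} holds with
$C=1$ for some hyperbolic periodic point $p=f^kp$. We repeat the previous proof
with $C=1$, taking for $U$ a subset of $\mathcal R$ of positive measure and
diameter less than $\beta$. \qed


\end{document}
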